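\documentclass[12pt,a4paper,parskip=half,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hB}{\hspace*{\fill}$\square$}
\newcommand{\BC}{\mathbf{BC}}
\newcommand{\CM}{\mathbf{CM}}
\newcommand{\Yo}{\mathrm{Yo}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HX}{H\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\disc}{\mathrm{disc}}
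\newcommand{\cass}{\mathrm{cass}}
\newcommand{\bgeom}{\mathrm{bgeom}}
\newcommand{\strg}{\mathrm{strg}}
\newcommand{\Rep}{\mathrm{Rep}}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic rigidity of coarse cone quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated subgroup with a spectral gap in a compact connected semisimple Lie group $K$. Suppose that $G$ is torsion-free and hyperbolic, or more generally torsion-free and bi-exact. We show that the coarse motive of the cone quotient $\cO^{\infty}(K)//G$ is a complete invariant of such pairs $(K,G)$, even modulo the motives of discrete spaces. To this end we attach a coarse homology theory to every action with a spectral gap and calculate it on cone quotients. We also show that every coarse homology theory is strong. These results answer two questions of U.~Bunke.
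\end{abstract}

\tableofcontents

\section{Introduction}

Coarse homology theories are the homotopy-theoretic invariants of large-scale geometry. In the framework of U.~Bunke and A.~Engel \cite{BE} they are functors on the category $\BC$ of bornological coarse spaces, with values in cocomplete stable $\infty$-categories. They are subject to four axioms: coarse invariance, excision, vanishing on flasque spaces, and $u$-continuity. There is a universal such theory
\[
\Yo:\BC\to \CM\ ,
\]
and any other one can be regarded as a colimit-preserving functor on $\CM$. The motive $\Yo(X)$ thus contains exactly the information about $X$ which is accessible to coarse homology theories. Since the axioms imply invariance under coarse homotopies, a lot of geometry is usually lost in the passage from $X$ to $\Yo(X)$. In this paper we exhibit a natural class of spaces for which nothing is lost.

These spaces are the cone quotients of \cite{Bun}, a functorial version of J.~Roe's warped cones \cite{Roe}. By a \emph{pair} $(K,G)$ we mean a non-trivial compact connected semisimple Lie group $K$ together with a finitely generated subgroup $G$. A \emph{morphism} $(K,G)\to (L,H)$ is a continuous homomorphism $K\to L$ which sends $G$ into $H$. The cone-at-infinity $\cO^{\infty}(K)$ is the set $\Z\times K$ with a coarse structure in which the copies of $K$ become larger and larger towards $+\infty$. In the cone quotient $\cO^{\infty}(K)//G$, in addition, left translation by any element of $G$ is close to the identity. The precise description is recalled in Section \ref{sec:cone}.

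The pair has a \emph{spectral gap} if there are no almost $G$-invariant unit vectors in $L^{2}(K)$ orthogonal to the constants. Then $G$ is dense in $K$. For warped cones of free actions with a spectral gap by groups with Property A, C.~Kitsios, T.~Schick and F.~Vigolo \cite{KSV} showed that the coarse Baum--Connes map is not surjective. Bunke \cite{Bun} transferred their argument to the motivic coarse assembly map. In particular, the motives in his examples lie outside of the localizing subcategory $\CM_{\disc}$ generated by the discrete spaces.

The geometry of warped cones is known to be rigid. By work of D.~Fisher, T.~Nguyen and W.~van Limbeek \cite{FNL}, see also \cite{Saw}, \cite{dLV}, their quasi-isometry type determines a free isometric action up to finite ambiguities, under suitable assumptions. Bunke asks in \cite[Sec.~1]{Bun} whether different actions also lead to different motives. The geometric results do not apply to this question, since an equivalence of motives need not come from a map. Our main theorem gives a complete answer for a class of actions which contains \cite[Ex.~1.4]{Bun}.

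Let $(K,G)$ and $(L,H)$ be pairs.

\begin{theorem}\label{thm:main}
Assume:
\begin{enumerate}
\item Both pairs have a spectral gap.
\item The groups $G$ and $H$ are torsion-free and bi-exact (e.g., torsion-free and hyperbolic).
\end{enumerate}
Then the following assertions are equivalent:
\begin{enumerate}
\item[(a)] There is an isomorphism of Lie groups $K\to L$ which sends $G$ onto $H$.
\item[(b)] $\cO^{\infty}(K)//G$ and $\cO^{\infty}(L)//H$ are coarsely equivalent.
\item[(c)] $\Yo(\cO^{\infty}(K)//G)$ and $\Yo(\cO^{\infty}(L)//H)$ are equivalent in $\CM$.
\item[(d)] These motives become equivalent in the Verdier quotient $\CM/\CM_{\disc}$.
\end{enumerate}
\end{theorem}

The only consequence of bi-exactness that we use is stated in \eqref{eq:biexact}.

\begin{ex}
A finitely generated non-abelian free subgroup of $SU(2,\bar\Q)$ has a spectral gap by \cite{BG}. Hence two such subgroups have equivalent motives if and only if they are conjugate in $SU(2)$. By \cite{BdS} there are similar examples in every compact connected simple Lie group. \hB
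\end{ex}

\begin{rem}
By \cite[Rem.~1.5]{Bun}, the motive does not change if we use the euclidean cone instead of the universal one. Removing the flasque negative half of the cone changes it only by the motive of a point. Theorem \ref{thm:main} therefore shows that Roe's warped cones of two such pairs are not even coarsely homotopy equivalent, unless the pairs are isomorphic. \hB
\end{rem}

The theorem is deduced from a calculation. Let $\Rep((K,G),(L,H))$ be the set of non-trivial morphisms of pairs, taken up to conjugation by elements of $H$.

\begin{theorem}\label{thm:calc}
Assume that $(K,G)$ has a spectral gap. Then there is a colimit-preserving functor $\bar\Phi:\CM\to\CM$ with the following properties:
\begin{enumerate}
\item $\bar\Phi$ annihilates $\CM_{\disc}$.
\item For every pair $(L,H)$ with $H$ torsion-free and bi-exact we have
\[
\bar\Phi\big(\Yo(\cO^{\infty}(L)//H)\big)\simeq \bigoplus_{\Rep((K,G),(L,H))}\Yo(\cO^{\infty}(L))\ .
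\]
\end{enumerate}
\end{theorem}

So there is a coarse homology theory which counts the morphisms out of $(K,G)$. It also shows that there are very many independent motives.

\begin{kor}\label{cor:continuum}
There are continuum many free subgroups of rank three in $SU(2)$ with the following property. None of the motives of their cone quotients belongs to the localizing subcategory generated by the other ones and $\CM_{\disc}$.
\end{kor}

Our last result concerns the axioms themselves. The motivic coarse assembly map of \cite{ass} is only defined for \emph{strong} theories, i.e., those which annihilate weakly flasque spaces. For this reason \cite{Bun} works with a second category $\CM^{\strg}$ of motives. Let $\CM_{\bgeom}$ be the localizing subcategory generated by the spaces of bounded geometry, and let $\CM_{\cass}$ consist of the motives on which the assembly map is an equivalence. The following theorem solves the open problem stated at the end of \cite[Sec.~7]{Bun}.

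\begin{theorem}\label{thm:strong}
Every coarse homology theory is strong. Consequently, the comparison functor $\CM\to\CM^{\strg}$ is an equivalence, and
\[
\CM_{\cass}\cap\CM_{\bgeom}=\CM_{\disc}\cap\CM_{\bgeom}\ .
\]
\end{theorem}

Let us explain the idea behind Theorem \ref{thm:calc}. We replace a coarse space $X$ by the space of random points $f:K\to X$ such that $f(sx)$ is near $f(x)$ with high probability, for all generators $s$ of $G$. Mapping spaces are usually not excisive in the target. This one is, because the spectral gap forces a random point to lie essentially on one side of any decomposition of $X$. We then show that, far out in a cone quotient, every random point is near one of the form $x\mapsto\phi(x)y$ for a morphism $\phi$. Neither Roe algebras nor index theory are needed.

Several ingredients have precedents. The concentration of Lipschitz maps on expanders was exploited by M.~Gromov \cite{Gro}. To compare $f(xk)$ with $f(x)$ by means of the spectral gap is an idea of A.~Ioana \cite{Ioa}, who used it for homomorphisms between orbit equivalence relations; see also \cite{IT}. Our maps respect the orbits only approximately, and only outside of a set of positive measure. We control the resulting errors by bi-exactness, in the spirit of N.~Ozawa's work on solidity \cite{Oza}. The formula in Theorem \ref{thm:calc} resembles the description of maps between classifying spaces in \cite{DZ}, and the final step is modelled on the stable classification of these spaces \cite{MP}. The proof of Theorem \ref{thm:strong} uses the exponential decomposition of the ray from \cite{KSV}, \cite[Sec.~4]{Bun}.

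Bi-exactness excludes lattices of higher rank. We do not know whether Theorem \ref{thm:main} holds for them.

The paper is organized as follows.

In Section \ref{sec:strong} we prove Theorem \ref{thm:strong}.

In Section \ref{sec:random} we introduce the spaces of random points and verify that they give rise to a coarse homology theory.

In Section \ref{sec:almost} we classify almost equivariant maps between pairs.

In Section \ref{sec:cone} we apply this classification to cone quotients and obtain Theorem \ref{thm:calc}.

In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:continuum}.

\section{Weakly flasque spaces}\label{sec:strong}

For a coarse homology theory $E$ and a big family $\cY$ in $X$ we write $E(\cY):=\colim_{Y\in\cY}E(Y)$, and $E(X,\cY)$ for the cofibre of $E(\cY)\to E(X)$. We use two standard consequences of the axioms \cite{BE}. First, $E$ sends coarsely excisive decompositions to push-out squares. Second, it sends the projection of a coarse cylinder onto its base to an equivalence.

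Recall that $Y$ in $\BC$ is \emph{weakly flasque} if it has an endomorphism $f$ with the following properties:
\begin{enumerate}
\item $\Yo(f)\simeq\id$.
\item For every entourage $U$, the union $\bigcup_{n}(f^{n}\times f^{n})(U)$ is an entourage.
\item Every bounded subset is disjoint from $f^{n}(Y)$ for large $n$.
\end{enumerate}

\begin{prop}\label{prop:weak}
If $Y$ is weakly flasque, then $\Yo(Y)\simeq 0$.
\end{prop}

\begin{proof}
We work with the coarse homology theory $E:=\Yo(-\otimes Y)$. Put $a_{n}:=2^{n}-1$ and $I_{n}:=[a_{n},a_{n+1}]$ for $n\ge0$, and $I_{-1}:=\{0\}$. Let $A$ and $B$ be the unions of the intervals with even and with odd index, respectively. Their intersection is $P:=\{a_{n}\mid n\ge 0\}$. The decomposition $(A,B)$ of the ray $R:=[0,\infty)$ is coarsely excisive. So $E$ sends the square $(P,A,B,R)$ to a push-out.

Let $P'$, $A'$, $B'$ be obtained from $P$, $A$, $B$ by making the different points, respectively intervals, coarsely disjoint. We claim that $E$ also sends $(P',A',B',R)$ to a push-out.

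Let $\cB$ denote the big family of bounded subsets in any of these spaces. For the coarse structure generated by a single metric entourage, $A$ is the coarsely disjoint union of a bounded set and a tail of $A'$. Excision and $u$-continuity therefore give $E(A',\cB)\simeq E(A,\cB)$, and likewise for $B$ and $P$. It remains to see that the objects $E(\cB)$ form a push-out for both squares. For the first square they form the constant square with value $E(*)$. For the second one, they are the tensor products of $E(*)$ with the sets of coarse components. These sets form a homotopy push-out, since the graph with vertices $I_{n}$ and edges $a_{n}$ is contractible. This proves the claim.

The ray is flasque, so we get $E(P')\simeq E(A')\oplus E(B')$. Give $N:=\{-1,0,1,\dots\}$ the minimal coarse structure and bornology, and let $N^{ev}$ and $N^{odd}$ be its even and odd parts. Then $A'$ and $B'$ are coarse cylinders over $N^{ev}$ and $N^{odd}$. Let $p(a_{n})$ be the even and $q(a_{n})$ be the odd element of $\{n-1,n\}$. We have shown that
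\[
(E(p),E(q)):E(P')\to E(N^{ev})\oplus E(N^{odd})
\]
is an equivalence. Hence there is a morphism $\tau:E(*)\to E(P')$ such that $E(p)\tau\simeq 0$ and $E(q)\tau$ is induced by the inclusion of the point $-1$.

By the second and third properties of $f$, the map $F:N\otimes Y\to Y$ given by $F(n,y):=f^{n+1}(y)$ is a morphism. Set $F_{p}:=F\circ(p\times\id)$ and $F_{q}:=F\circ(q\times\id)$. Over the points $a_{n}$ with even $n$ we have $F_{p}=f\circ F_{q}$. Over the remaining points we have $F_{q}=f\circ F_{p}$. These two subsets of $P'$ are coarsely disjoint, so $\Yo(f)\simeq \id$ implies $\Yo(F_{p})\simeq\Yo(F_{q})$. Therefore
\[
\id_{\Yo(Y)}\simeq \Yo(F_{q})\tau\simeq\Yo(F_{p})\tau\simeq 0\ . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
By Proposition \ref{prop:weak}, all coarse homology theories are strong. So $\CM$ and $\CM^{\strg}$ have the same universal property. According to \cite[Sec.~7]{Bun}, we have $\CM_{\disc}\subseteq\CM_{\cass}$, and the comparison functor sends $\CM_{\cass}\cap\CM_{\bgeom}$ into the localizing subcategory generated by the discrete spaces. Since this functor is an equivalence, the last assertion follows.
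\end{proof}

\section{Random points}\label{sec:random}

Let $G$ be a group with a finite generating set $S$. Assume that it acts on a probability space $(\Omega,\nu)$, preserving the measure and with a spectral gap. An \emph{edge} is an element $(s,\omega)$ of $S\times\Omega$, and its end points are $\omega$ and $s\omega$. We measure sets of edges with the product $\lambda$ of $\nu$ and the uniform distribution on $S$. The boundary $\partial A$ of a measurable subset $A$ of $\Omega$ is the set of edges with exactly one end point in $A$. Testing the spectral gap on the functions $1_{A}-\nu(A)$, we find $\kappa$ in $(0,1]$ such that
\begin{equation}\label{eq:cheeger}
\kappa\,\nu(A)(1-\nu(A))\le\lambda(\partial A)
\end{equation}
for all $A$.

Let $\rho:\Omega\to\R\cup\{\infty\}$ be measurable and $r>0$. Call an edge regular if the values of $\rho$ at its end points are both infinite or differ by at most $r$. Assume that the irregular edges have measure at most $\beta$.

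\begin{lem}\label{lem:conc}
For every $a$ in $\R$ and every positive integer $t$ we have:
\begin{enumerate}
\item There is $j$ in $\{0,\dots,t-1\}$ such that the regular edges in $\partial\{\rho\le a+jr\}$ have measure at most $1/t$.
\item $\nu(\rho\le a)\,\nu(\rho>a+tr)\le(\beta+1/t)/\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
A regular edge belongs to at most one of these $t$ boundaries. This gives the first assertion. For the second one apply \eqref{eq:cheeger} to $\{\rho\le a+jr\}$.
\end{proof}

We fix a \emph{threshold} $\epsilon_{0}$ in $(0,\kappa/100]$. Let $X$ be in $\BC$. The letter $U$ will denote symmetric entourages of $X$ containing the diagonal, and $\epsilon$ will range over $(0,\epsilon_{0})$.

\begin{ddd}
We let $M_{U,\epsilon}(X)$ be the set of maps $f:\Omega\to X$ with finite image and measurable fibres such that
\[
\lambda\{(s,\omega)\mid (f(s\omega),f(\omega))\notin U\}\le\epsilon\ .
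\]
Its elements are called random points. For an entourage $V$ and a subset $A$ of $X$ we set
\[
\hat V:=\{(f,f')\mid \nu((f,f')\in V)\ge 3/4\}\ ,\qquad \hat A:=\{f\mid\nu(f\in A)\ge 1/2\}\ .
\]
\end{ddd}

The particular fractions are unimportant because of the next lemma. Put $t:=\lceil 100/\kappa\rceil$.

\begin{lem}\label{lem:improve}
Let $f$ and $f'$ be in $M_{U,\epsilon}(X)$.
\begin{enumerate}
\item If $\nu((f,f')\in V)\ge1/4$, then $\nu((f,f')\in U^{t}VU^{t})\ge 7/8$.
\item If $\nu(f\in A)\ge 1/4$, then $\nu(f\in U^{t}[A])\ge7/8$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho(\omega)$ be the infimum of the $j$ in $\nat$ with $(f(\omega),f'(\omega))\in U^{j}VU^{j}$, respectively with $f(\omega)\in U^{j}[A]$. Apply Lemma \ref{lem:conc} with $a=0$, $r=1$ and $\beta=2\epsilon_{0}$. It gives $\nu(\rho>t)\le 12/100$.
\end{proof}

It follows that
\begin{equation}\label{eq:hats}
\hat V\circ\hat W\subseteq\widehat{U^{t}VWU^{t}}\ ,\qquad \hat V[\hat A]\subseteq\widehat{U^{t}V[A]}\ .
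\end{equation}
Hence the subsets of the $\hat V$ form a coarse structure on $M_{U,\epsilon}(X)$. The subsets of the $\hat B$, for bounded $B$, form a compatible bornology. A morphism $X\to X'$ sending $U$ into $U'$ induces a morphism $M_{U,\epsilon}(X)\to M_{U',\epsilon}(X')$ by composition.

If we enlarge $U$ or $\epsilon$, then we obtain an inclusion of a subspace. The same holds for the inclusion $M_{U,\epsilon}(A)\to M_{U,\epsilon}(X)$ for a subspace $A$, where we restrict $U$ to $A$, and for the inclusion $X\to M_{U,\epsilon}(X)$ of the constant maps.

\begin{ddd}
We define $\Phi:\BC\to\CM$ by
\[
\Phi(X):=\colim_{U,\epsilon}\Yo(M_{U,\epsilon}(X))\ .
\]
We let $\bar\Phi$ be the cofibre of the transformation $\Yo\to\Phi$ given by the constant maps.
\end{ddd}

\begin{rem}\label{rem:cofinal}
Consider two directed families of subsets, each member of which lies in some $M_{U,\epsilon}(X)$. Assume that the first family is contained in the second one memberwise. Assume further that every member of the second family lies in a coarse thickening, formed in some $M_{U,\epsilon}(X)$, of a member of the first. Then the two colimits of motives agree. Indeed, adjoining all thickenings to a family does not change its colimit, and afterwards the two families are mutually cofinal. \hB
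\end{rem}

\begin{lem}\label{lem:retract}
Given $(U,\epsilon)$, there are a larger index $(U',\epsilon')$ and an entourage $V$ with the following property. If $A\subseteq X$, and if $f$ in $M_{U,\epsilon}(X)$ satisfies $\nu(f\in A)\ge1/4$, then $(f,f')\in\hat V$ for some $f'$ in $M_{U',\epsilon'}(A)$.
\end{lem}

\begin{proof}
Choose an integer $m$ with $\epsilon':=\epsilon+1/m<\epsilon_{0}$, and set $U':=U^{2m+1}$. Let $\rho(\omega)$ be the infimum of the $j$ with $f(\omega)\in U^{j}[A]$. By Lemma \ref{lem:conc} there is $j<m$ such that the regular edges in $\partial\{\rho\le j\}$ have measure at most $1/m$.

If $\rho(\omega)\le j$, then let $f'(\omega)$ be a point of $A$ which is $U^{\rho(\omega)}$-close to $f(\omega)$. We choose it depending only on $f(\omega)$. On $\{\rho>j\}$ let $f'$ be constant with value in $A$. An edge which $f$ sends into $U$ is regular, and $f'$ sends it into $U'$ unless it belongs to $\partial\{\rho\le j\}$. So $f'\in M_{U',\epsilon'}(A)$. Finally $f'=f$ on $f^{-1}(A)$, and by Lemma \ref{lem:improve} we can take $V:=(U')^{2t}$.
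\end{proof}

\begin{prop}\label{prop:theory}
The functors $\Phi$ and $\bar\Phi$ are coarse homology theories, and $\bar\Phi$ vanishes on discrete spaces.
\end{prop}

\begin{proof}
We verify the axioms for $\Phi$.

The projection $\{0,1\}_{\max,\max}\otimes X\to X$ induces coarse equivalences of the spaces of random points for the cofinal set of entourages $\{0,1\}^{2}\times U$. This gives coarse invariance.

Let $g$ witness the flasqueness of $X$. The entourages $U$ with $(g\times g)(U)\subseteq U$ are cofinal. For these, composition with $g$ witnesses the flasqueness of $M_{U,\epsilon}(X)$.

For $V\supseteq U$, the spaces $M_{U,\epsilon}(X_{V})$ all have the same underlying bornological space. The directed union of their coarse structures is the coarse structure of $M_{U,\epsilon}(X)$. So $u$-continuity of $\Phi$ follows from that of $\Yo$ by interchanging colimits.

Finally, let $(Z,\cY)$ be a complementary pair on $X$. By \eqref{eq:hats}, $\hat\cY:=(\hat Y)_{Y\in\cY}$ is a big family in $M_{U,\epsilon}(X)$. If $Z\cup Y=X$, then $\hat Z\cup\hat Y=M_{U,\epsilon}(X)$. Hence $\Yo$ sends the square
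\[
(\hat Z\cap\hat\cY,\ \hat Z,\ \hat\cY,\ M_{U,\epsilon}(X))
\]
to a push-out. This square receives inclusions from the square formed by the random points of $Z\cap\cY$, $Z$, $\cY$ and $X$. We claim that the inclusions become equivalences in the colimit over $(U,\epsilon)$. For $\hat Z$ and $\hat\cY$ this follows from Lemma \ref{lem:retract} and Remark \ref{rem:cofinal}. For the intersection, note that every $f$ in $\hat Z\cap\hat Y$ satisfies $\nu(f\in Z\cap U^{t}[Y])\ge1/4$ by Lemma \ref{lem:improve}. Since $\cY$ is big, the same argument applies. This proves excision.

Now let $X$ be discrete, $f$ be a random point, and $\nu_{x}:=\nu(f^{-1}(x))$. Summing \eqref{eq:cheeger} over the fibres of $f$ gives $\kappa(1-\sum_{x}\nu_{x}^{2})\le2\epsilon$. Hence $\nu_{x}\ge3/4$ for some $x$. So the inclusion of the constant maps is a coarse equivalence, and $\bar\Phi(X)\simeq0$.
\end{proof}

We use the same symbols for the colimit-preserving functors on $\CM$. The functor $\bar\Phi$ descends to $\CM/\CM_{\disc}$.

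The construction is contravariant in the action. Let $G'$, with generating set $S'$, act on $(\Omega',\nu')$ with a spectral gap, and let $\bar\Phi'$ be the resulting functor. Let $\pi:\Omega\to\Omega'$ be a measure-preserving map which is equivariant for a homomorphism $G\to G'$.

\begin{lem}\label{lem:natural}
If the threshold for $\bar\Phi'$ is sufficiently small, then $f\mapsto f\circ\pi$ induces a natural transformation $\pi^{*}:\bar\Phi'\to\bar\Phi$.
\end{lem}

\begin{proof}
Let $m\ge 1$ bound the word lengths of the images of the elements of $S$. Then precomposition sends $M'_{U,\epsilon}(X)$ to $M_{U^{m},m|S'|\epsilon}(X)$. It preserves constant maps. It is controlled and proper since $\pi$ preserves the measure.
\end{proof}

\section{Almost equivariant maps}\label{sec:almost}

Let $(K,G)$ be a pair with a spectral gap. We apply the notation of Section \ref{sec:random} to the left translation action on $\Omega=K$ with the Haar measure.

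Let $(L,H)$ be a second pair, where $H$ is torsion-free and bi-exact. Write $|h|$ for a word length on $H$. Bi-exactness provides a map $\mu$ from $H$ to the finitely supported probability measures on $H$ such that
\begin{equation}\label{eq:biexact}
\lim_{|h|\to\infty}\|\mu(ahb)-\mu(h)b\|_{1}=0\qquad\text{for all $a,b$ in $H$}\ ,
\end{equation}
where $\mu(h)b$ is the right translate. See \cite[Ch.~15]{BO}, also for the fact that hyperbolic groups are bi-exact; we have interchanged left and right. For a free group one can take the uniform distribution on the terminal subwords of $h$.

Fix a bi-invariant Riemannian distance $d$ on $L$. For a parameter $\delta>0$ we consider the warped metric
\[
D(y,y'):=\min_{h\in H}\big(|h|+\delta^{-1}d(y',hy)\big)\ .
\]
It is invariant under right translations. For measurable maps $f,f':K\to L$, let $\bar D(f,f')$ be the smallest $r$ such that $D(f(x),f'(x))\le r$ on a set of measure at least $1/2$. For $k$ in $K$ and $u$ in $L$ we write $f^{k}(x):=f(xk)$ and $(fu)(x):=f(x)u$.

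\begin{ddd}
Given $\epsilon_{1}>0$, a measurable map $f:K\to L$ is called $R$-controlled if $D(f(sx),f(x))\le R$ outside of a set of edges of measure $\epsilon_{1}$.
\end{ddd}

Constant maps are $R$-controlled. If $f$ is $R$-controlled, then so are $f^{k}$ and $fu$.

\begin{prop}\label{prop:rigid}
There is $\epsilon_{1}$ in $(0,1)$, depending only on $\kappa$ and $|S|$, with the following property. For every $R\ge1$ there are $r$ and $\delta_{0}>0$ such that, for $\delta\le\delta_{0}$, every $R$-controlled map $f$ satisfies
\[
\bar D(f,\phi y)\le r
\]
for some $y$ in $L$ and some morphism $\phi:(K,G)\to(L,H)$ with $|\phi(s)|\le r$ for all $s$ in $S$.
\end{prop}

We use the following conventions in the proof. A statement holds for \emph{most} points or edges if it fails on a set of measure at most $C_{0}\epsilon_{1}$, where $C_{0}$ depends only on $\kappa$ and $|S|$. Finitely many such constants $C_{0}$ occur. We take $\epsilon_{1}$ so small that always $C_{0}\epsilon_{1}<1/(100|S|)$. We then fix $R$. All further constants may depend on $R$ and the two pairs, but not on $\delta$ or on the maps. We always assume that $\delta$ is sufficiently small in terms of these constants.

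Set $c:=2R\lceil1/\epsilon_{1}\rceil$. For $R$-controlled maps $f,f',f''$, Lemma \ref{lem:conc} gives
\begin{equation}\label{eq:most}
D(f(x),f'(x))\le\bar D(f,f')+c\qquad\text{for most $x$}\ ,
\end{equation}
and therefore
\begin{equation}\label{eq:triangle}
\bar D(f,f'')\le\bar D(f,f')+\bar D(f',f'')+2c\ .
\end{equation}

Small balls in $L$ are almost euclidean. So for every $r$ there is $\tau$ with the following property. The normalized characteristic functions $b(y)$ of the $d$-balls of radius $\tau\delta$ satisfy
\begin{equation}\label{eq:balls}
\|b(y)-b(y')\|_{1}\le\epsilon_{1}\qquad\text{if $d(y,y')\le r\delta$}\ .
\end{equation}

\begin{lem}\label{lem:poincare}\mbox{}
\begin{enumerate}
\item Let $\xi$ be a measurable map from $K$ to the probability densities on $L$ with $\|\xi(sx)-\xi(x)\|_{1}\le2\epsilon_{1}$ for most edges. Then all points $x_{0}$ in a set of measure at least $1/2$ have the property that the supports of $\xi(x)$ and $\xi(x_{0})$ meet for most $x$.
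\item For every $r$ there is $r'$ with the following property. If $v:K\to L$ is measurable and $d(v(sx),v(x))\le r\delta$ for most edges, then there is $u$ in $L$ with $d(v(x),u)\le r'\delta$ for most $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq:cheeger} to the sets $\{x\mid\xi(x)(y)>a\}$, and integrate over $y$ in $L$ and $a>0$. We get
\[
\int\!\!\int\|\xi(x)-\xi(x_{0})\|_{1}\,dx\,dx_{0}\le\frac2\kappa\int\|\xi(sx)-\xi(x)\|_{1}\,d\lambda\le C_{0}\epsilon_{1}\ .
\]
Densities with disjoint supports have distance $2$, so the first assertion follows from Markov's inequality. For the second one take $\xi(x):=b(v(x))$, $u:=v(x_{0})$ and $r':=2\tau$.
\end{proof}

We call $f$ \emph{$r$-degenerate} if $\bar D(f,y)\le r$ for some constant map $y$. The next lemma is the key step. What matters is that $r_{0}$ does not depend on $r$.

\begin{lem}\label{lem:gap}
There is $r_{0}\ge1$ such that for every $r$ there is $r'$ with the following property. Let $f$ and $f'$ be $R$-controlled, assume that $f$ is not $r'$-degenerate, and that $\bar D(f,f')\le r$. Then:
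\begin{enumerate}
\item $\bar D(fu,f')\le r_{0}$ for some $u$ in $L$.
\item If $f'=fu$ for some $u$ in $L$, then $d(u,1)\le(r+c)\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We first consider $R$-controlled maps $f,f'$ and a constant $p$ such that, for most $x$,
\begin{equation}\label{eq:decomp}
f'(x)=h(x)f(x)v(x)\ ,\qquad h(x)\in H\ ,\quad |h(x)|\le p\ ,\quad d(v(x),1)\le p\delta\ .
\end{equation}
For small $\delta$ the element $h(x)$ is unique, and hence measurable. We extend $h$ and $v$ by $1$ to the exceptional set. For most edges, \eqref{eq:decomp} holds at both end points, and in addition
\[
f(sx)=af(x)v_{1}\ ,\qquad f'(sx)=a'f'(x)v_{2}\ ,
\]
where $a,a'$ in $H$ have length at most $R$ and $v_{1},v_{2}$ have distance at most $R\delta$ from $1$. Then
\[
h(sx)f(sx)v(sx)=a'h(x)a^{-1}f(sx)\,v_{1}^{-1}v(x)v_{2}\ .
\]
For small $\delta$, distinct elements of $H$ of length at most $p+2R$ are more than $(2p+2R)\delta$ apart in $L$. We conclude that for most edges
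\begin{equation}\label{eq:transport}
h(sx)=a'h(x)a^{-1}\ ,\qquad d(v(sx),v(x))\le2R\delta\ .
\end{equation}

By \eqref{eq:biexact} we can choose $\ell$, independently of $p$, such that $\|\mu(a'ha^{-1})-\mu(h)a^{-1}\|_{1}\le\epsilon_{1}$ whenever $|h|\ge\ell$ and $|a|,|a'|\le R$. We claim:
\begin{enumerate}
\item[$(*)$] If $|h(x)|\ge\ell$ for most $x$, then $f$ is $p'$-degenerate, where $p'$ depends only on $p$.
\end{enumerate}
To see this, take $b$ as in \eqref{eq:balls} for $r=R$, and set
\[
\xi(x):=\sum_{g\in H}\mu(h(x))(g)\ b(gf(x))\ .
\]
By \eqref{eq:transport}, for most edges $\xi(sx)$ is $\epsilon_{1}$-close to $\sum_{g}\mu(h(x))(g)\,b(ga^{-1}f(sx))$. This sum is $\epsilon_{1}$-close to $\xi(x)$, because $d(a^{-1}f(sx),f(x))\le R\delta$. By Lemma \ref{lem:poincare} there is $x_{0}$ such that the supports of $\xi(x)$ and $\xi(x_{0})$ meet for most $x$. Let $m$ bound the lengths of the elements in the supports of the finitely many $\mu(h)$ with $|h|\le p$. Then $D(f(x),f(x_{0}))\le2m+2\tau$ for most $x$. This proves $(*)$.

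Now let $f,f'$ be as in the lemma. By \eqref{eq:most} we have \eqref{eq:decomp} with $p=r+c$. By \eqref{eq:transport} the function $|h(x)|$ changes by at most $2R$ along most edges. Lemma \ref{lem:conc} shows that either $|h(x)|>\ell$ for most $x$, or $\nu(|h|>\ell+c)\le1/4$. If $r'$ is large enough, then $(*)$ excludes the first case. By \eqref{eq:transport} and Lemma \ref{lem:poincare} there is $u$ with $d(v(x),u)\le r''\delta$ for most $x$, where $r''$ does not depend on $r$. Hence $D(f(x)u,f'(x))\le\ell+c+r''$ on a set of measure at least $1/2$. This is the first assertion, with $r_{0}:=\ell+c+r''$.

For the second assertion, \eqref{eq:decomp} says that $d(f(x)uf(x)^{-1},h(x))\le p\delta$ for most $x$. If $h(x)=1$ for one of these points, then we are done. Assume that this is not so. Since $H$ is torsion-free, there is $j$ with $|h^{j}|\ge\ell$ for all non-trivial $h$ of length at most $p$. By bi-invariance we have $d(f(x)u^{j}f(x)^{-1},h(x)^{j})\le jp\delta$. So $(*)$ applies to $f$ and $fu^{j}$, with $jp$ in place of $p$. For large $r'$ this is a contradiction.
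\end{proof}

We will use two facts about compact Lie groups. The first is the stability theorem of K.~Grove, H.~Karcher and E.~Ruh \cite{GKR}. It provides constants $\eta_{0}>0$ and $C$ such that every continuous map $\psi:K\to L$ with
\[
d(\psi(kk'),\psi(k)\psi(k'))\le\eta\le\eta_{0}\qquad\text{for all $k,k'$}
\]
is uniformly $C\eta$-close to a continuous homomorphism. The second is that, $K$ being connected and semisimple, the continuous homomorphisms $K\to L$ fall into finitely many conjugacy classes. In particular they form a compact space.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Apply Lemma \ref{lem:gap} with $r=3r_{0}+4c$, and let $r'$ be the resulting constant. If $f$ is $r'$-degenerate, then we take the trivial morphism. So assume that it is not. Then no $fu$ is $r'$-degenerate either. Below, $C$ denotes varying constants.

Let $\Sigma$ be the set of $k$ in $K$ for which there is $u$ in $L$ with $\bar D(f^{k},fu)\le r_{0}$. Right translation is continuous for convergence in measure. So $\Sigma$ contains a neighbourhood of $1$, on which we can take $u=1$. Let $k,k'$ be in $\Sigma$ with witnesses $u,u'$. By right invariance, $\bar D(f^{kk'},f^{k}u')\le r_{0}$ and $\bar D(f^{k}u',fuu')\le r_{0}$. So \eqref{eq:triangle} gives
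\begin{equation}\label{eq:product}
\bar D(f^{kk'},fuu')\le2r_{0}+2c\ .
\end{equation}
The first part of Lemma \ref{lem:gap} now shows that $kk'\in\Sigma$. Since $K$ is connected, we have $\Sigma=K$.

Choose a witness $\psi(k)$ for every $k$, with $\psi=1$ near $1$. By \eqref{eq:product} and \eqref{eq:triangle},
\[
\bar D(f\psi(kk'),f\psi(k)\psi(k'))\le3r_{0}+4c\ .
\]
The second part of Lemma \ref{lem:gap} yields $d(\psi(kk'),\psi(k)\psi(k'))\le C\delta$. In particular, $\psi$ locally oscillates by at most $C\delta$. So it is $C\delta$-close to a continuous map: embed $L$ into a euclidean space, average with a fine partition of unity, and project back to $L$. By the stability theorem, $\psi$ is then $C\delta$-close to a continuous homomorphism $\psi_{0}$.

For every $k$ we now have $D(f(xk),f(x)\psi_{0}(k))\le C$ for most $x$, by \eqref{eq:most}. By Fubini's theorem there is $x_{0}$ such that this holds with $x=x_{0}$ for most $k$. Put $y_{0}:=f(x_{0})\psi_{0}(x_{0})^{-1}$ and $\phi_{0}:=y_{0}\psi_{0}y_{0}^{-1}$. Substituting $x=x_{0}k$ we obtain
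\begin{equation}\label{eq:phi0}
D(f(x),\phi_{0}(x)y_{0})\le C\qquad\text{for most $x$}\ .
\end{equation}

It remains to correct $\phi_{0}$ so that it sends $G$ into $H$. For each $s$ in $S$ there is a point $x$ such that \eqref{eq:phi0} holds at $x$ and at $sx$, and such that $D(f(sx),f(x))\le R$. Hence there is $h_{s}$ in $H$ with $|h_{s}|\le C$ and $d(\phi_{0}(s),h_{s})\le C\delta$. There are only finitely many possibilities for the tuple $(h_{s})_{s\in S}$. The continuous homomorphisms $K\to L$ have a closed image in $L^{S}$. So for small $\delta$ there is such a homomorphism $\phi$ with $\phi(s)=h_{s}$ for all $s$. It is a morphism of pairs.

The map $x\mapsto\phi(x)^{-1}\phi_{0}(x)$ changes by at most $C\delta$ along every edge. By Lemma \ref{lem:poincare} there is $u$ with $d(\phi_{0}(x),\phi(x)u)\le C\delta$ for most $x$. Together with \eqref{eq:phi0} this gives $\bar D(f,\phi uy_{0})\le C$.
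\end{proof}

We finally determine when two of the model maps $\phi y$ are near each other. Let $\phi$ and $\phi'$ be morphisms $(K,G)\to(L,H)$.

\begin{lem}\label{lem:unique}\mbox{}
\begin{enumerate}
\item Let $r>0$, and let $\delta$ be sufficiently small in terms of $r$, $\phi$ and $\phi'$. If $\bar D(\phi y,\phi'y')\le r$, then there is $h$ in $H$ with $\phi'=h\phi h^{-1}$ and $d(y',hy)\le r\delta$.
\item If $\phi$ is non-trivial and $h$ in $H$ satisfies $h\phi h^{-1}=\phi$, then $h=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be the number of elements of $H$ of length at most $r$. For one of them, $h$ say, the map $w(x):=\phi'(x)^{-1}h\phi(x)$ is $r\delta$-close to $y'y^{-1}$ on a set of measure at least $1/(2N)$. The map $w$ is real analytic. If it is not constant, then $w_{*}\nu$ has no atoms, and so it gives uniformly small measure to small balls. For small $\delta$ the map $w$ is therefore constant, with value $w(1)=h$. This is the first assertion.

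For the second one, choose $R$ such that $\phi$ is $R$-controlled for all $\delta$. We have $\bar D(\phi,\phi h)\le|h|$. Given any $r'$, the first assertion shows that $\phi$ is not $r'$-degenerate for small $\delta$. By Lemma \ref{lem:gap} we get $d(h,1)\le(|h|+c)\delta$ for all small $\delta$.
\end{proof}

\section{Random points of a cone quotient}\label{sec:cone}

We keep the assumptions of Section \ref{sec:almost} and set $X:=\cO^{\infty}(L)//H$. Unfolding the definitions in \cite[Sec.~2 and 3]{Bun} gives the following description. The underlying set is $\Z\times L$. A subset is bounded if its projection to $\Z$ is finite. A subset $V$ of $X\times X$ is an entourage if and only if there are a number $R$ and a non-increasing function $\delta:\Z\to(0,\infty)$ with $\lim_{n\to\infty}\delta(n)=0$ such that all elements $((n',y'),(n,y))$ of $V$ satisfy
\begin{equation}\label{eq:entourage}
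|n-n'|\le R\ ,\qquad d(y',hy)\le\delta(n)\quad\text{for some $h$ in $H$ with $|h|\le R$}\ .
\end{equation}
For the trivial group we get $\cO^{\infty}(L)$. We call $n$ the level of $(n,y)$. The subspaces $X_{\le n}$ of points of level at most $n$ are flasque and form a big family.

From now on we only use thresholds $\epsilon_{0}\le\kappa\epsilon_{1}/100$, with $\epsilon_{1}$ from Proposition \ref{prop:rigid}. Note that this bound does not depend on $(L,H)$.

Choose measurable maps $p_{n}:L\to L$ with finite image such that $d(p_{n}(y),y)\le2^{-|n|}$ for all $y$. For a non-trivial morphism $\phi:(K,G)\to(L,H)$ we define
\[
j_{\phi}:\cO^{\infty}(L)\to M_{U,\epsilon}(X)\ ,\qquad j_{\phi}(n,y)(x):=(n,p_{n}(\phi(x)y))\ .
\]
This is a morphism in $\BC$ for all $\epsilon$ and all sufficiently large $U$. Up to closeness it does not depend on the $p_{n}$. For the trivial morphism we let $j_{1}:X\to M_{U,\epsilon}(X)$ be the inclusion of the constant maps. We fix a set $\mathcal R$ of representatives of $\Rep((K,G),(L,H))$.

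\begin{prop}\label{prop:calc}
The maps $j_{1}$ and $j_{\phi}$ induce an equivalence
\[
\Yo(X)\oplus\bigoplus_{\phi\in\mathcal R}\Yo(\cO^{\infty}(L))\stackrel{\simeq}{\to}\Phi(X)\ .
\]
\end{prop}

\begin{proof}
Let $N_{\phi}$ be the image of $j_{\phi}$. For a finite subset $I$ of $\mathcal R\cup\{1\}$ put $N_{I}:=\bigcup_{\phi\in I}N_{\phi}$. Let $\cM$ denote the big family $(\widehat{X_{\le n}})_{n}$ in $M_{U,\epsilon}(X)$.

\emph{Step 1.} We claim that every $M_{U,\epsilon}(X)$ is contained in the union of a member of $\cM$ and a coarse thickening of some $N_{I}$. The thickening is formed in a larger space of random points.

Let $R\ge 1$ and $\delta(-)$ be as in \eqref{eq:entourage} for $U$. Write $f$ in $M_{U,\epsilon}(X)$ as $(\rho,f_{L})$, where $\rho$ is the level. Let $n$ be the smallest integer with $\nu(\rho\le n)\ge1/2$, and put $m:=R\lceil1/\epsilon_{0}\rceil$. Lemma \ref{lem:conc}, applied to $\rho$ and $-\rho$, shows that $|\rho-n|\le m$ outside of a set of measure $8\epsilon_{0}/\kappa$. Since $\epsilon_{0}+8\epsilon_{0}/\kappa\le\epsilon_{1}$, the map $f_{L}$ is $(R+1)$-controlled for the parameter $\delta(n-m)$.

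Let $r$ and $\delta_{0}$ be given by Proposition \ref{prop:rigid} for $R+1$. Choose $n_{0}$ with $\delta(n_{0}-m)\le\delta_{0}$. If $n\le n_{0}$, then $f\in\widehat{X_{\le n_{0}}}$. Otherwise we have $\bar D(f_{L},\phi y)\le r$ for the parameter $\delta(n-m)$, where $|\phi(s)|\le r$ for all $s$. As $G$ is dense in $K$, there are only finitely many such $\phi$. Let $I$ consist of their representatives in $\mathcal R\cup\{1\}$. We have $(h\phi h^{-1})y=h\,\phi\,(h^{-1}y)$. So after enlarging $r$ and changing $y$, we can assume that $\phi\in I$.

On a set of measure at least $1/4$, the pair $(f(x),j_{\phi}(n,y)(x))$ now belongs to an entourage of $X$ which does not depend on $f$. The claim follows from Lemma \ref{lem:improve}.

\emph{Step 2.} We have $\colim_{U,\epsilon}\Yo(\cM)\simeq\colim_{n}\Phi(X_{\le n})\simeq0$ by Lemma \ref{lem:retract}, Remark \ref{rem:cofinal} and flasqueness. Step 1, Remark \ref{rem:cofinal} and excision therefore give
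\begin{equation}\label{eq:NI}
\Phi(X)\simeq\colim_{U,\epsilon}\Yo(M_{U,\epsilon}(X),\cM)\simeq\colim_{I}\Yo(N_{I},N_{I}\cap\cM)\ .
\end{equation}

\emph{Step 3.} Fix $I$ and an entourage $V$ of $X$, with $R$ and $\delta(-)$ as in \eqref{eq:entourage}. Let $\phi,\phi'$ be in $I$, and assume that $(j_{\phi'}(n',y'),j_{\phi}(n,y))\in\hat V$. Then $|n-n'|\le R$. Moreover $\bar D(\phi y,\phi'y')\le R+1$ for the parameter
\[
\delta'(n):=\delta(n)+2^{-|n|}+2^{R-|n|}\ .
\]
Let $n$ be large. Then Lemma \ref{lem:unique} shows that $\phi=\phi'$. If $\phi$ is non-trivial, it also shows that $d(y,y')\le(R+1)\delta'(n)$.

This has two consequences. First, for $\phi\ne\phi'$ the intersection $\hat V[N_{\phi}]\cap N_{\phi'}$ lies in a member of $\cM$. By excision we get
\[
\Yo(N_{I},N_{I}\cap\cM)\simeq\bigoplus_{\phi\in I}\Yo(N_{\phi},N_{\phi}\cap\cM)\ .
\]
Second, each $j_{\phi}$ is a coarse equivalence onto $N_{\phi}$. Here we use that \eqref{eq:entourage} imposes no condition on the $L$-components below any fixed level. Under this equivalence, $N_{\phi}\cap\cM$ corresponds to the family of flasque subspaces of level at most $n$. So the summand for $\phi$ is $\Yo(X)$ if $\phi=1$, and $\Yo(\cO^{\infty}(L))$ otherwise. Insert this into \eqref{eq:NI}.
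\end{proof}

Propositions \ref{prop:theory} and \ref{prop:calc} together prove Theorem \ref{thm:calc}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\HX$ be coarse ordinary homology with integer coefficients \cite{BE}. For a pair $(K,G)$ with a spectral gap we define the functor
\[
T_{G}:=\HX_{1}\circ\bar\Phi
\]
from $\CM/\CM_{\disc}$ to abelian groups. It depends on the choice of a threshold.

The functor $\HX\circ\cO^{\infty}$ is homotopy invariant and excisive \cite[Lem.~9.6]{ass}, and its value on a point is $\Z$ in degree one. Hence $\HX_{1}(\cO^{\infty}(L))\cong H_{0}(L;\Z)\cong\Z$. The line $\Z\times\{y\}$ represents the same generator for all $y$.

For a non-trivial morphism $\phi:(K,G)\to(L,H)$ let
\[
[\phi]\in T_{G}(\Yo(\cO^{\infty}(L)//H))
\]
be the image of this generator under $j_{\phi}$. The maps $(n,y)\mapsto j_{h\phi h^{-1}}(n,hy)$ and $j_{\phi}$ are close, so $[\phi]$ only depends on the class of $\phi$. Proposition \ref{prop:calc} gives the following.

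\begin{kor}\label{cor:basis}
If $H$ is torsion-free and bi-exact, then $T_{G}(\Yo(\cO^{\infty}(L)//H))$ is free abelian, and the classes $[\phi]$ for $\phi$ in $\Rep((K,G),(L,H))$ form a basis.
\end{kor}

Let $\pi:(K,G)\to(K',G')$ be a morphism of pairs with a spectral gap such that $\pi(K)=K'$. It preserves the Haar measures. For a sufficiently small threshold for $G'$, Lemma \ref{lem:natural} provides a natural transformation $\pi^{*}:T_{G'}\to T_{G}$. By the definition of the maps $j_{\phi}$ we have
\begin{equation}\label{eq:pull}
\pi^{*}[\psi]=[\psi\circ\pi]\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. Assume (d), and let
\[
\alpha:\Yo(\cO^{\infty}(K)//G)\to\Yo(\cO^{\infty}(L)//H)
\]
be an equivalence in $\CM/\CM_{\disc}$ with inverse $\beta$. We fix a threshold for $G$. By Corollary \ref{cor:basis}, $T_{G}(\alpha)[\id_{K}]$ is a finite linear combination of basis elements, and $T_{G}(\beta)$ sends it back to the basis element $[\id_{K}]$. So there is a non-trivial morphism $\phi:(K,G)\to(L,H)$ such that $[\id_{K}]$ occurs in $T_{G}(\beta)[\phi]$ with a non-zero coefficient.

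Factor $\phi$ as $\iota\circ\pi$ through the pair $(\phi(K),\phi(G))$. This pair has a spectral gap, since $L^{2}(\phi(K))$ embeds equivariantly into $L^{2}(K)$. Choose its threshold so small that $\pi^{*}$ is defined. By \eqref{eq:pull} and naturality,
\[
T_{G}(\beta)[\phi]=\pi^{*}\,T_{\phi(G)}(\beta)[\iota]\ .
\]
By Corollary \ref{cor:basis} and \eqref{eq:pull}, the right-hand side is a linear combination of classes $[\psi\circ\pi]$. Hence one of the morphisms $\psi\circ\pi$ is conjugate to $\id_{K}$. In particular $\phi$ is injective, and $\dim K\le\dim L$. By symmetry the dimensions are equal. Since $L$ is connected, $\phi:K\to L$ is an isomorphism of Lie groups.

We can therefore repeat the argument with $\phi$ itself in place of $\pi$. For a sufficiently small threshold for $H$ we have
\[
T_{G}(\beta)[\phi]=\phi^{*}\,T_{H}(\beta)[\id_{L}]\ .
\]
This is a linear combination of classes $[\psi\circ\phi]$ for morphisms $\psi:(L,H)\to(K,G)$. For one of them, $\psi\circ\phi$ is the conjugation by an element of $G$. Then $\psi:L\to K$ is an isomorphism, and
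\[
G=\psi(\phi(G))\subseteq\psi(H)\subseteq G\ .
\]
So $\psi^{-1}$ is the isomorphism required in (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:continuum}]
Choose free generators $s_{1},s_{2},s_{3}$ of a free subgroup of $SU(2,\bar\Q)$. The group generated by $s_{1}$ and $s_{2}$ has a spectral gap by \cite{BG}. Identify $SU(2)$ with the unit sphere in $\R^{4}$ such that the trace is twice the first coordinate. Choose continuum many points $a_{i}$ of this sphere such that the first three coordinates of all of them together are algebraically independent over $\Q$. Let $G_{i}$ be generated by $s_{1}$, $s_{2}$ and $a_{i}$. It has a spectral gap.

A polynomial with algebraic coefficients which vanishes at $a_{i}$ vanishes on the whole sphere. So any relation between $s_{1},s_{2},a_{i}$ also holds between $s_{1},s_{2},s_{3}$. Hence $G_{i}$ is free of rank three.

Every non-trivial continuous endomorphism of $SU(2)$ is inner and therefore preserves traces. For $i\ne j$ the trace of $a_{i}$ is transcendental over the field generated by the coordinates of the elements of $G_{j}$. Thus there is no non-trivial morphism $(SU(2),G_{i})\to(SU(2),G_{j})$.

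Consider the functor $\bar\Phi$ of Theorem \ref{thm:calc} for $(SU(2),G_{i})$. Its kernel is a localizing subcategory. It contains $\CM_{\disc}$ and the motives $\Yo(\cO^{\infty}(SU(2))//G_{j})$ for all $j\ne i$. By Corollary \ref{cor:basis} it does not contain $\Yo(\cO^{\infty}(SU(2))//G_{i})$.
\end{proof}

\begin{thebibliography}{FNvL19}

\bibitem[BdS16]{BdS} Y.~Benoist and N.~de Saxc\'e. A spectral gap theorem in simple Lie groups. \emph{Invent. Math.}, 205:337--361, 2016.

\bibitem[BE20a]{ass} U.~Bunke and A.~Engel. Coarse assembly maps. \emph{J. Noncommut. Geom.}, 14:1245--1303, 2020.

\bibitem[BE20b]{BE} U.~Bunke and A.~Engel. \emph{Homotopy theory with bornological coarse spaces}. Lecture Notes in Math. 2269. Springer, 2020.

\bibitem[BG08]{BG} J.~Bourgain and A.~Gamburd. On the spectral gap for finitely-generated subgroups of $SU(2)$. \emph{Invent. Math.}, 171:83--121, 2008.

\bibitem[BO08]{BO} N.~P. Brown and N.~Ozawa. \emph{$C^{*}$-algebras and finite-dimensional approximations}. Grad. Stud. Math. 88. Amer. Math. Soc., 2008.

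\bibitem[Bun25]{Bun} U.~Bunke. Coarse cone quotients. arXiv preprint, July 2025.

\bibitem[dLV19]{dLV} T.~de Laat and F.~Vigolo. Superexpanders from group actions on compact manifolds. \emph{Geom. Dedicata}, 200:287--302, 2019.

\bibitem[DZ87]{DZ} W.~Dwyer and A.~Zabrodsky. Maps between classifying spaces. In \emph{Algebraic topology, Barcelona 1986}, Lecture Notes in Math. 1298, pages 106--119. Springer, 1987.

\bibitem[FNvL19]{FNL} D.~Fisher, T.~Nguyen, and W.~van Limbeek. Rigidity of warped cones and coarse geometry of expanders. \emph{Adv. Math.}, 346:665--718, 2019.

\bibitem[GKR74]{GKR} K.~Grove, H.~Karcher, and E.~A. Ruh. Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems. \emph{Math. Ann.}, 211:7--21, 1974.

\bibitem[Gro03]{Gro} M.~Gromov. Random walk in random groups. \emph{Geom. Funct. Anal.}, 13:73--146, 2003.

\bibitem[Ioa16]{Ioa} A.~Ioana. Orbit equivalence and Borel reducibility rigidity for profinite actions with spectral gap. \emph{J. Eur. Math. Soc.}, 18:2733--2784, 2016.

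\bibitem[ITD16]{IT} A.~Ioana and R.~Tucker-Drob. Weak containment rigidity for distal actions. \emph{Adv. Math.}, 302:309--322, 2016.

\bibitem[KSV25]{KSV} C.~Kitsios, T.~Schick, and F.~Vigolo. Coarse Baum--Connes and warped cones: failure of surjectivity in odd degree. arXiv:2504.21811, 2025.

\bibitem[MP95]{MP} J.~Martino and S.~Priddy. Stable homotopy classification of $BG^{\wedge}_{p}$. \emph{Topology}, 34:633--649, 1995.

\bibitem[Oza04]{Oza} N.~Ozawa. Solid von Neumann algebras. \emph{Acta Math.}, 192:111--117, 2004.

\bibitem[Roe05]{Roe} J.~Roe. Warped cones and property A. \emph{Geom. Topol.}, 9:163--178, 2005.

\bibitem[Saw19]{Saw} D.~Sawicki. Warped cones, (non-)rigidity, and piecewise properties. \emph{Proc. Lond. Math. Soc.}, 118:753--786, 2019.

\end{thebibliography}

\end{document}
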